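\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\numberwithin{equation}{section}

\begin{document}

\title[The parametric Moser--Bernstein theorem]{A short proof of the parametric Moser--Bernstein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X\subset\R^{n+k}$ be a closed connected set of Hausdorff dimension $n$ that satisfies the monotonicity formula at a point. Sampaio and da Silva showed that $X$ is an affine subspace exactly when it is definable, has a linear tangent cone at infinity, and is blow-spherical regular, Lipschitz regular or Lipschitz normally embedded at infinity. We give a short proof of their theorem from cell decomposition, the frontier inequality and the area formula. One argument covers the three cases: far out along almost every ray of the tangent cone, at most one point of $X$ lies over each point of the ray. Neither the Kurdyka--Raby formula nor relative multiplicities are needed.
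\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bernstein's problem asks whether an entire minimal graph in $\R^{n+1}$ has to be a hyperplane. By the work of Bernstein, De Giorgi, Almgren and Simons, it does for $n\leq 7$ (see \cite{Simons}), while counterexamples exist for $n\geq 8$ (see \cite{BDG}). Moser \cite{Moser} showed that no restriction on $n$ is needed for graphs of Lipschitz functions. In higher codimension the Lipschitz condition is not enough, because of the cone of Lawson and Osserman \cite{LO}.

One may also ask for a version of Moser's theorem for sets that are not given as graphs. Fernandes and Sampaio \cite{FS20} obtained one for complex algebraic sets. Sampaio and da Silva then proved the following real version, the main theorem of \cite{SS}. The terminology is recalled in Section \ref{sec:prelim}.

\begin{customthm}{\ref{thm:main}}[Theorem 4.1 in \cite{SS}]
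For a closed connected set $X\subset\R^{n+k}$ of Hausdorff dimension $n$ that satisfies the monotonicity formula at a point $p\in X$, these five conditions are equivalent:
\begin{itemize}
\item[(1)] $X$ is an affine subspace;
\item[(2)] $X$ is definable and blow-spherical regular at infinity, and $C(X,\infty)$ is a linear subspace;
\item[(3)] $X$ is definable and Lipschitz regular at infinity, and $C(X,\infty)$ is a linear subspace;
\item[(4)] $X$ is definable and LNE at infinity, and $C(X,\infty)$ is a linear subspace;
\item[(5)] $\theta^n(X)=1$.
\end{itemize}
\end{customthm}

The difficulty lies in deducing (5) from (2), (3) or (4). The proof in \cite{SS}, the only one known to us, first establishes a version at infinity of the density formula of Kurdyka and Raby \cite{KR}. This requires simple points, relative multiplicities, and decompositions into almost flat graphs over quasi-convex domains \cite{KP}. The multiplicities are then shown to be $1$ by three separate results, one of which rests on the bi-Lipschitz invariance of tangent cones.

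We replace all of these steps by an upper bound for the density. Each of (2), (3) and (4) directly implies that two points of $X$ going to infinity together can be joined in $X$ without leaving their common direction. We call such a set \emph{directionally connected at infinity} (see Definition \ref{def:dc}), and we prove the following.

\begin{customthm}{\ref{thm:bound}}
Let $X\subset\R^{n+k}$ be a definable set with $\dim X\leq n$ that is directionally connected at infinity. If $C(X,\infty)$ is contained in an $n$-dimensional linear subspace, then
$$
\limsup_{r\to+\infty}\frac{\HH^n(X\cap B_r)}{\mu_nr^n}\leq 1.
$$
\end{customthm}

The proof bounds the area by counting points in the fibres of the coordinate projections. The projection onto the given subspace has at most one point in most fibres, and all the other projections have thin images. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}. For completeness, Section \ref{sec:graphs} derives from it the nonparametric theorem of \cite{SS}. No result of \cite{SS} is used, and we do not reprove the general density formula obtained there.

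Several ideas come from earlier work. The passage through (5), and the standard argument for $(5)\Rightarrow(1)$, are as in \cite{SS}. The observation that two sheets with a common tangent direction cannot be joined by a short path is used by Fernandes and Sampaio in \cite[Section 3]{FS19}. It reappears in \cite{SS}, together with the device of discarding the directions tangent to the ramification locus of a projection. Lion \cite{Lion} and Comte \cite{Comte} studied densities by counting points in fibres, through the Cauchy--Crofton formula. The three lemmas of Section \ref{sec:prelim} are standard. Our contribution is the common hypothesis of Theorem \ref{thm:bound} and the direct route from it to the density.

\section{Preliminaries}\label{sec:prelim}

A connected set of Hausdorff dimension $0$ is a point, so we take $n\geq 1$. We write $B_r(p)$ for the open ball of $\R^{n+k}$ with centre $p$ and radius $r$, and $B_r=B_r(0)$. The unit ball of $\R^n$ is $B^n$, its volume is $\mu_n$, and $\HH^n$ is Hausdorff measure.

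\subsection{Density and the monotonicity formula}

For $X\subset\R^{n+k}$, put
$$
\theta^n(X,p,r)=\frac{\HH^n(X\cap B_r(p))}{\mu_nr^n}.
$$
Since $B_{r-\|p\|}\subset B_r(p)\subset B_{r+\|p\|}$, the upper and lower limits of this ratio as $r\to+\infty$ do not depend on $p$. When they agree, their value is the {\bf density at infinity} $\theta^n(X)$.

\begin{definition}[See \cite{SS}]\label{def:mono}
The set $X$ {\bf satisfies the monotonicity formula at $p\in X$} if $r\mapsto\theta^n(X,p,r)$ is nondecreasing with values in $[1,+\infty)$, and
\begin{itemize}
\item[(i)] it tends to $1$ as $r\to0^+$ exactly when $X$ is a $C^1$ submanifold near $p$;
\item[(ii)] it is constant exactly when $X$ is a cone with vertex $p$.
\end{itemize}
\end{definition}

\subsection{Tangent cones and regularity at infinity}

A sequence $\{x_j\}$ in $\R^m$ {\bf escapes along} a vector $v\neq0$ if $x_j/t_j\to v$ for some numbers $t_j\to+\infty$. Equivalently, $\sigma(x_j)\to(v/\|v\|,0)$, where
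$$
\sigma(x)=\left(\frac{x}{\|x\|},\frac{1}{\|x\|}\right).
$$
The {\bf tangent cone at infinity} $C(A,\infty)$ of $A\subset\R^m$ consists of $0$ and the vectors along which some sequence in $A$ escapes. We denote by $A'$ the closure of $\sigma(A\setminus\{0\})$ in $\mathbb{S}^{m-1}\times[0,+\infty)$.

\begin{definition}[See \cite{SS} and {\cite[Definition 3.8]{SScurves}}]
A set $X\subset\R^m$ has one of the following properties if the stated condition holds for some compact sets $K\subset\R^m$ and $\tilde K\subset\R^d$, for some $d$.
\begin{itemize}
\item {\bf Lipschitz normally embedded (LNE) at infinity}: there is a constant $L$ such that any $a,b\in X\setminus K$ are joined in $X\setminus K$ by a path of length at most $L\|a-b\|$.
\item {\bf Lipschitz regular at infinity}: there is a bi-Lipschitz homeomorphism $\varphi\colon X\setminus K\to\R^d\setminus\tilde K$.
\item {\bf Blow-spherical regular at infinity}: there is a homeomorphism $\varphi\colon X\setminus K\to\R^d\setminus\tilde K$, with $\varphi(x)\to\infty$ as $x\to\infty$, such that $\sigma\circ\varphi\circ\sigma^{-1}$ extends to a homeomorphism $\varphi'\colon(X\setminus K)'\to(\R^d\setminus\tilde K)'$.
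\end{itemize}
The mappings $\varphi$ need not be definable.
\end{definition}

\subsection{Definable sets}

Definability refers to an arbitrary fixed o-minimal structure on the real field. We use two basic theorems.

\begin{itemize}
\item \emph{Cell decomposition} \cite[Chapter 3, (2.11), and Chapter 7, (3.2)]{Dries}. Given a definable set $A\subset\R^m$, there is a finite partition of $\R^m$ into definable $C^1$ submanifolds, called cells, such that $A$ is a union of cells. The projections of the cells form such a partition of $\R^{m-1}$. Each cell is either the graph of a continuous function over its projection, or the band between two such functions (possibly $\pm\infty$).
\item \emph{Frontier inequality} \cite[Chapter 4, (1.8)]{Dries}. A nonempty definable set $A$ satisfies $\dim(\overline A\setminus A)<\dim A$.
\end{itemize}
Here $\dim A$ is the largest dimension of a cell in $A$, so it equals the Hausdorff dimension. The next three consequences are well known; for the first and the third, see \cite[Proposition A.1]{Sampaio} and \cite[3.2.27]{Federer}. We include the proofs.

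\begin{lemma}\label{lem:cone}
If $A$ is definable and $\dim A\leq d$, where $d\geq0$, then $\dim C(A,\infty)\leq d$.
\end{lemma}
\begin{proof}
We may assume $A\neq\emptyset$. The set $E=\{(sx,s);\,x\in A,\ s>0\}$ is definable of dimension $\dim A+1$, and $C(A,\infty)\times\{0\}=\overline E\cap\{s=0\}$ lies in $\overline E\setminus E$. Apply the frontier inequality.
\end{proof}

A {\bf coordinate projection} is a mapping $\pi\colon\R^{n+k}\to\R^n$ that forgets $k$ of the coordinates.

\begin{lemma}\label{lem:sheets}
Let $A\subset\R^{n+k}$ be definable with $\dim A\leq n$, and let $\pi$ be a coordinate projection. There is a definable set $Z\subset\R^n$ with $\dim Z<n$ such that:
\begin{itemize}
\item[(a)] $y\mapsto\#(A\cap\pi^{-1}(y))$ is bounded and locally constant on $\R^n\setminus Z$;
\item[(b)] $\pi$ is injective on every connected subset of $A\setminus\pi^{-1}(Z)$.
\end{itemize}
\end{lemma}
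\begin{proof}
Order the coordinates so that $\pi$ keeps the first $n$, and take a cell decomposition for $A$. Let $Z$ be the union of the non-open cells of the induced partition of $\R^n$. A cell of $A$ over an open cell $D\subset\R^n$ has dimension at most $n$, so it is the graph of a continuous mapping $D\to\R^k$. Thus $A\setminus\pi^{-1}(Z)$ is a finite disjoint union of such graphs, which gives (a). Each $D$ is closed in $\R^n\setminus Z$, so each graph is closed in this union. A connected subset therefore lies in a single graph, which gives (b).
\end{proof}

\begin{lemma}\label{lem:area}
If $A\subset\R^{n+k}$ is definable and $\dim A\leq n$, then
$$
\HH^n(A)\leq\sum_{\pi}\int_{\R^n}\#(A\cap\pi^{-1}(y))\,dy,
$$
where $\pi$ runs over the coordinate projections.
\end{lemma}
\begin{proof}
It suffices to treat an $n$-dimensional cell $A$. The Jacobians $J_\pi$ of the mappings $\pi|_A$ are the absolute values of the $n\times n$ minors of an orthonormal tangent frame. By the Cauchy--Binet formula $\sum J_\pi^2=1$, so $1\leq\sum J_\pi$. Integrate over $A$ and use the area formula $\int_AJ_\pi\,d\HH^n=\int_{\R^n}\#(A\cap\pi^{-1}(y))\,dy$.
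\end{proof}

\section{An upper bound for the density at infinity}\label{sec:bound}

\begin{definition}\label{def:dc}
A set $X$ is {\bf directionally connected at infinity} if the following holds. Whenever $a_j,b_j\in X$ and $t_j\to+\infty$ satisfy
\begin{equation}\label{eq:pair}
\lim \frac{a_j}{t_j}=\lim \frac{b_j}{t_j}=v\neq0,
\end{equation}
there are, for all large $j$, connected sets $\Gamma_j\subset X$ containing $a_j$ and $b_j$, such that every sequence of points $c_j\in\Gamma_j$ escapes along $v$.
\end{definition}

\begin{theorem}\label{thm:bound}
Let $X\subset\R^{n+k}$ be a definable set with $\dim X\leq n$ that is directionally connected at infinity. If $C(X,\infty)$ is contained in an $n$-dimensional linear subspace, then
$$
\limsup_{r\to+\infty}\frac{\HH^n(X\cap B_r)}{\mu_nr^n}\leq 1.
$$
\end{theorem}

\begin{proof}
After a rotation, $C(X,\infty)\subset\R^n\times\{0\}$. Write $x=(y,z)\in\R^n\times\R^k$. As $x\to\infty$ in $X$, every limit point of $x/\|x\|$ is a unit vector of $\R^n\times\{0\}$. Hence
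\begin{equation}\label{eq:flat}
\|z\|=o(\|y\|)\quad\text{as }(y,z)\to\infty\text{ in }X.
\end{equation}
Put $\pi_0(y,z)=y$ and $N(y)=\#(X\cap\pi_0^{-1}(y))$. Let $Z$ be the set given by Lemma \ref{lem:sheets} for $X$ and $\pi_0$.

\begin{claim}\label{claim:area}
$\displaystyle r^{-n}\HH^n(X\cap B_r)\leq\int_{B^n}N(rv)\,dv+o(1)$ as $r\to+\infty$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:area}]
Apply Lemma \ref{lem:area} to $X\cap B_r$. The term of $\pi_0$ is at most $r^n\int_{B^n}N(rv)\,dv$. Any other coordinate projection $\pi$ keeps a coordinate of $z$. By \eqref{eq:flat}, it maps $X\cap B_r$ into a box with one side of length $o(r)$ and the others of length $2r$. By Lemma \ref{lem:sheets}(a), almost all fibres of $\pi|_X$ have at most a fixed number of points. So the term of $\pi$ is $o(r^n)$.
\end{proof}

\begin{claim}\label{claim:one}
If $v\in\R^n\setminus C(Z,\infty)$, then $N(tv)\leq1$ for all large $t$.
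\end{claim}
\begin{proof}[Proof of Claim \ref{claim:one}]
Otherwise there are $t_j\to+\infty$ and points $a_j\neq b_j$ of $X$ with $\pi_0(a_j)=\pi_0(b_j)=t_jv$. By \eqref{eq:flat}, both $a_j/t_j$ and $b_j/t_j$ tend to $(v,0)\neq0$. Take $\Gamma_j$ as in Definition \ref{def:dc}. Since $\pi_0$ is not injective on $\Gamma_j$, Lemma \ref{lem:sheets}(b) gives a point $c_j\in\Gamma_j$ with $\pi_0(c_j)\in Z$. The sequence $\{c_j\}$ escapes along $(v,0)$, so $\{\pi_0(c_j)\}$ escapes along $v$. Thus $v\in C(Z,\infty)$, a contradiction.
\end{proof}

By Lemma \ref{lem:cone}, $C(Z,\infty)$ has measure zero in $\R^n$. So, for any sequence $r_j\to+\infty$, the functions $v\mapsto\max\{N(r_jv),1\}$ tend to $1$ almost everywhere. By Lemma \ref{lem:sheets}(a), they are measurable and uniformly bounded outside a null set. By dominated convergence their integrals over $B^n$ tend to $\mu_n$, and Claim \ref{claim:area} gives the theorem.
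\end{proof}

\section{The parametric Bernstein theorem}\label{sec:main}

\begin{theorem}[Theorem 4.1 in \cite{SS}]\label{thm:main}
For a closed connected set $X\subset\R^{n+k}$ of Hausdorff dimension $n$ that satisfies the monotonicity formula at a point $p\in X$, these five conditions are equivalent:
\begin{itemize}
\item[(1)] $X$ is an affine subspace;
\item[(2)] $X$ is definable and blow-spherical regular at infinity, and $C(X,\infty)$ is a linear subspace;
\item[(3)] $X$ is definable and Lipschitz regular at infinity, and $C(X,\infty)$ is a linear subspace;
\item[(4)] $X$ is definable and LNE at infinity, and $C(X,\infty)$ is a linear subspace;
\item[(5)] $\theta^n(X)=1$.
\end{itemize}
\end{theorem}

\begin{proof}
An $n$-dimensional affine subspace plainly satisfies (2)--(5).

\medskip

\noindent $(2)$, $(3)$ or $(4)\Longrightarrow(5)$. By Lemma \ref{lem:cone}, the subspace $C(X,\infty)$ has dimension at most $n$. Moreover $\theta^n(X,p,r)\geq1$ for all $r$. By Theorem \ref{thm:bound}, it is therefore enough to show that $X$ is directionally connected at infinity. Take sequences as in \eqref{eq:pair}. Then $\|a_j-b_j\|=o(t_j)$, and $a_j,b_j\notin K$ for large $j$.

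In case (4), let $\Gamma_j$ be a path of length $o(t_j)$ from $a_j$ to $b_j$. Then $c_j/t_j\to v$ for any choice of $c_j\in\Gamma_j$.

In the other two cases, let $S_j$ be the segment from $\varphi(a_j)$ to $\varphi(b_j)$. We check that $S_j$ misses $\tilde K$ for large $j$ and that $\Gamma_j=\varphi^{-1}(S_j)$ works.

In case (3), $\varphi$ is bi-Lipschitz, so $\liminf\|\varphi(a_j)\|/t_j>0$ while $S_j$ has length $o(t_j)$. Hence $S_j$ misses $\tilde K$ for large $j$, and $\Gamma_j$ is again a path of length $o(t_j)$.

In case (2), $\sigma(a_j)$ and $\sigma(b_j)$ tend to $\xi=(v/\|v\|,0)$. Since $\varphi(a_j)\to\infty$, we have $\varphi'(\xi)=(w,0)$ for a unit vector $w$. By continuity of $\varphi'$,
$$
\varphi(a_j)=\alpha_j(w+o(1)),\qquad\varphi(b_j)=\beta_j(w+o(1)),\qquad\alpha_j,\beta_j\to+\infty.
$$
Any sequence $q_j\in S_j$ thus has the form $(\lambda_j\alpha_j+(1-\lambda_j)\beta_j)(w+o(1))$ with $\lambda_j\in[0,1]$, so $\sigma(q_j)\to(w,0)$. In particular, $S_j$ misses $\tilde K$ for large $j$. By continuity of the inverse of $\varphi'$, we get $\sigma(\varphi^{-1}(q_j))\to\xi$. That is, $\{\varphi^{-1}(q_j)\}$ escapes along $v$.

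\medskip

\noindent $(5)\Longrightarrow(1)$. The function $\theta^n(X,p,\cdot)$ is nondecreasing, is at least $1$ and tends to $1$ at infinity, so it is identically $1$. By Definition \ref{def:mono}, $X$ is a cone with vertex $p$ and a $C^1$ submanifold near $p$. A closed cone coincides with its tangent cone at the vertex, so $X=p+T_pX$.
\end{proof}

\subsection{Some examples}

Directional connectedness cannot be omitted from Theorem \ref{thm:bound}.

\begin{example}[See \cite{SS}]
The catenoid $\{x^2+y^2=\cosh^2z\}\subset\R^3$ is definable in $\R_{\exp}$, and its tangent cone at infinity is a plane. Here $N=2$ outside a disc, and the density at infinity is $2$.
\end{example}

Definability cannot be omitted from Theorem \ref{thm:bound}, nor from (2), (3) or (4).

\begin{example}
Let $f(r)=0$ for $0\leq r\leq1$, and let $f(r)$ be the distance from $\log r$ to $\{\log1,\log2,\log3,\dots\}$ for $r\geq1$. Then $f(r)\to0$ as $r\to+\infty$, and $r|f'(r)|=1$ for almost all $r>1$. The mapping $\Phi(\zeta)=\zeta e^{if(|\zeta|)}$ is a bi-Lipschitz homeomorphism of $\C=\R^2$, and $\sigma\circ\Phi\circ\sigma^{-1}$ extends by the identity on $\mathbb{S}^1\times\{0\}$. So $X=\Phi(\R)$ has all three regularity properties, and $C(X,\infty)=\R$. The ratio $\theta^1(X,0,r)$ equals $1$ for $r\leq1$ and $\sqrt2-(\sqrt2-1)/r$ for $r\geq1$. Thus $X$ satisfies the monotonicity formula at $0$, but $\theta^1(X)=\sqrt2$.
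\end{example}

\section{The nonparametric theorem}\label{sec:graphs}

Let $\mathcal N(X,\infty)$ be the union of all limits of tangent spaces $T_{x_j}X$, where $x_j\to\infty$ through $C^1$ points of $X$. As in \cite{SS}, the next result is reduced to $(5)\Rightarrow(1)$ by showing that the derivative has a limit at infinity.

\begin{theorem}[Theorem 5.1 in \cite{SS}]
A closed connected set $X\subset\R^{n+k}$ of Hausdorff dimension $n$ is an affine subspace if and only if, in suitable orthonormal coordinates:
\begin{itemize}
\item[(a)] $X$ satisfies the monotonicity formula at one of its points;
\item[(b)] for some compact sets $K$ and $\tilde K$, the set $X\setminus\tilde K$ is the graph of a $C^1$ mapping $u\colon\R^n\setminus K\to\R^k$ with $Du$ bounded;
\item[(c)] $\mathcal N(X,\infty)$ is a linear subspace.
\end{itemize}
\end{theorem}

\begin{proof}
Only sufficiency needs a proof. Since $Du$ is bounded, the subspace $\mathcal N(X,\infty)$ meets $\{0\}\times\R^k$ only at $0$. So it contains the graph of at most one linear mapping $\R^n\to\R^k$. It contains the graph of every limit point of $Du$ at infinity, so $Du$ has a limit $T$ there. Integrating along rays gives $u(rv)/r\to Tv$ for $v\neq0$.

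Put $J(T)=\sqrt{\det(I+T^{*}T)}$. By the area formula,
$$
r^{-n}\HH^n\big((X\setminus\tilde K)\cap B_r\big)=\int_{D_r}J(Du(rv))\,dv,
$$
where $D_r=\{v;\ rv\notin K,\ \|(v,u(rv)/r)\|<1\}\subset B^n$. The indicator of $D_r$ tends almost everywhere to that of the ellipsoid $D=\{v;\ \|(v,Tv)\|<1\}$. By dominated convergence, the integral tends to $J(T)\HH^n(D)$. This is the volume $\mu_n$ of the unit ball of the graph of $T$. Finally, $\HH^n(X\cap\tilde K)$ is finite by (a). Hence $\theta^n(X)=1$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDG}
E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem{Comte}
G. Comte, \emph{\'Equisingularit\'e r\'eelle: nombres de Lelong et images polaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000), 757--788.

\bibitem{Dries}
L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

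\bibitem{Federer}
H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FS19}
A. Fernandes and J. E. Sampaio, \emph{Tangent cones of Lipschitz normally embedded sets are Lipschitz normally embedded}, with an appendix by A. Pichon and W. D. Neumann, Int. Math. Res. Not. (2019); arXiv:1705.00038.

\bibitem{FS20}
A. Fernandes and J. E. Sampaio, \emph{On Lipschitz rigidity of complex analytic sets}, J. Geom. Anal. 30 (2020), 706--718.

\bibitem{KP}
K. Kurdyka and A. Parusi\'nski, \emph{Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture}, Adv. Stud. Pure Math. 43 (2006), 137--177.

\bibitem{KR}
K. Kurdyka and G. Raby, \emph{Densit\'e des ensembles sous-analytiques}, Ann. Inst. Fourier 39 (1989), 753--771.

\bibitem{LO}
H. B. Lawson and R. Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. 139 (1977), 1--17.

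\bibitem{Lion}
J.-M. Lion, \emph{Densit\'e des ensembles semi-pfaffiens}, Ann. Fac. Sci. Toulouse Math. (6) 7 (1998), 87--92.

\bibitem{Moser}
J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{Sampaio}
J. E. Sampaio, \emph{Measure-geometric Chow theorem}, arXiv:2608.27810 (2026).

\bibitem{SScurves}
J. E. Sampaio and E. C. da Silva, \emph{Classification of complex algebraic curves under blow-spherical equivalence}, arXiv:2302.02026 (2023).

\bibitem{SS}
J. E. Sampaio and E. C. da Silva, \emph{On the Moser's Bernstein Theorem}, arXiv:2312.01141 (2023).

\bibitem{Simons}
J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) 88 (1968), 62--105.

\end{thebibliography}

\end{document}
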